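\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmA}{Theorem}\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\Q{\mathbf Q}\def\Z{\mathbf Z}\def\F{\mathbf F}\def\I{\mathbf I}
\def\cO{\mathcal O}\def\cR{\mathcal R}\def\cL{\mathcal L}\def\cV{\mathcal V}\def\cK{\mathcal K}
\def\ff{\boldsymbol f}\def\fg{\boldsymbol g}\def\fh{\boldsymbol h}\def\FF{\boldsymbol F}
\def\ft{\boldsymbol\theta}\def\fa{\mathfrak a}\def\fm{\mathfrak m}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\Gal{\mathrm{Gal}}\def\Tr{\mathrm{Tr}}
\def\Ind{\mathrm{Ind}}\def\Sel{\mathrm{Sel}}\def\Frob{\mathrm{Frob}}\def\vol{\mathrm{vol}}

\title{The $\mu$-invariants of $p$-adic triple product $L$-functions}
\author{Claude}
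\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the divisibility by $p$ of the three-variable $p$-adic triple product $L$-functions of Hida families. In both the balanced and the unbalanced case we show that the $\mu$-invariant can exceed any bound, even when the residual Galois image contains $\SL_2(\F_p)^3$. When two of the families are congruent to CM families of the same field, we show under explicit hypotheses that the vanishing of $\mu$ is decided by the root number of a summand of the residual representation. By lifting CM families modulo $p^n$ to families without CM, we obtain triples without CM for which $\mu$ is zero, for which it is finite and arbitrarily large, and for which it is large although all local cohomology at the bad primes vanishes.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the power of $p$ dividing the $p$-adic triple product $L$-functions constructed by Hsieh \cite{Hsi21}. Let $p\geq5$ be a prime, let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$, and put $\Lambda=\cO[[1+p\Z_p]]$. Let
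\[\FF=(\ff,\fg,\fh)\]
be a triple of primitive Hida families, with tame conductors $N_i$, branch characters $\psi_i$ and coefficient rings $\I_i$ for $i=1,2,3$. Put $\cR=\I_1\widehat\otimes_\cO\I_2\widehat\otimes_\cO\I_3$.

For the cyclotomic $p$-adic $L$-function of an ordinary newform with irreducible residual representation, Greenberg's conjecture predicts $\mu=0$ \cite{Gre99}, and the truth of this depends only on the residual representation \cite{EPW06}. We show that the analogue of Greenberg's conjecture for the three-variable triple product $L$-functions is false, for two different reasons. We also prove that $\mu=0$ for a class of triples whose $L$-functions do not factor.

\subsection{The $p$-adic $L$-functions and their $\mu$-invariants}
Let $\omega$ be the Teichm\"uller character, let $\mathbf V^\dagger$ be the self-dual twist of the tensor product of the three Galois representations, and let $\Sigma^-$ be the set of primes where its local root number is $-1$. We call $\FF$ \emph{admissible} if $\psi_1\psi_2\psi_3=\omega^{2a}$, if $\gcd(N_1,N_2,N_3)$ is square-free, if the minimality condition \cite[Hypothesis 6.1]{Hsi21} holds, and if we are in one of the following cases.
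\begin{itemize}
\item \emph{Unbalanced case.} $\Sigma^-=\emptyset$, and $\bar\rho_{\ff}$ is absolutely irreducible and $p$-distinguished.
\item \emph{Balanced case.} $\#\Sigma^-$ is odd, and the primes of $\Sigma^-$ divide each $N_i$ exactly once. The three residual representations are absolutely irreducible, $p$-distinguished, and ramified at the primes of $\Sigma^-$ congruent to $1$ modulo $p$.
\end{itemize}
For such $\FF$, \cite[Theorem 7.1]{Hsi21} provides $\cL_{\FF}\in\cR$ whose square interpolates the normalized central values $L(\mathbf V^\dagger_Q,0)$. The range of interpolation is $k_1\geq k_2+k_3$ in the first case and the balanced range in the second. For $x\in\cR$ put
\[\mu(x)=\inf\{v_p(x(Q))\mid Q\in\mathrm{Spec}\,\cR(\overline\Q_p)\},\qquad v_p(p)=1.\]
If $\cR=\cO[[T_1,T_2,T_3]]$, this is the least valuation of a coefficient of $x$.

Let $\ell\ne p$ be a prime and $\nu$ a character of $\F_{\ell^2}^\times/\F_\ell^\times$ with $\nu^2\neq1$. Let $\sigma_\nu$ be the associated cuspidal representation of $\GL_2(\F_\ell)$. A Hida family \emph{has type $\nu$ at $\ell$} if the local components at $\ell$ of its members are depth zero supercuspidal representations containing $\sigma_\nu$. Its conductor at $\ell$ is then $\ell^2$.

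\subsection{Families congruent to CM families}\label{S:setting}
Let $\ft$ be a primitive family of tame conductor $C$ with coefficients in $\Lambda$. Let $\fg$ be a primitive family with the same branch character, of tame conductor $CM$, where $M$ is square-free and prime to $C$. For an ideal $\fa$ of the coefficient ring of $\fg$, we write $\fg\equiv\ft\pmod\fa$ if the Fourier coefficients satisfy $a(q,\fg)\equiv a(q,\ft)\pmod\fa$ for all primes $q\nmid M$.

Let $K$ be an imaginary quadratic field of discriminant $-D_K$, with quadratic character $\eta$. Assume that $p=\mathfrak p\bar{\mathfrak p}$ splits in $K$ and does not divide the class number $h_K$. Let $\xi$ be a ray class character of $K$ of order prime to $p$ whose conductor is a prime $\mathfrak l$ above a split prime $\ell_0\neq p$. Put $\chi=\xi^{1-c}$, where $c$ is complex conjugation. Let $\ft$ and $\ft'$ be the CM families through the weight one theta series of $\xi$ and $\xi^{-1}$ \cite[\S8.1]{Hsi21}. They have coefficients in $\Lambda$ and tame conductor $C=D_K\ell_0$.

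Let $\ff$ be the Hida family through an ordinary newform $f$ of weight two, trivial character and level $N_1$ prime to $pC$. Assume that $\bar\rho_f|_{G_K}$ is absolutely irreducible and that $a(p,f)^2-1$ is a $p$-adic unit. Let $N^-$ be the part of $N_1$ supported on the primes inert in $K$. In this setting we take $a=-1$.

\subsection{Statement of the main results}
The first result shows that large residual images do not force $\mu$ to vanish.

\begin{thmA}\label{A}
\begin{enumerate}
\item Let $\FF$ be admissible. Let $S$ be a set of primes $\ell\equiv-1\pmod p$ at each of which $\ff$ is an unramified twist of the Steinberg representation, while $\fg$ and $\fh$ have types $\nu_\ell$ and $\nu'_\ell$ with $\nu_\ell/\nu_\ell'$ of order $p$. Then
\[\mu(\cL_{\FF})\geq\frac{\#S}{p-1}.\]
\item Let $E_1,E_2,E_3$ be semistable elliptic curves over $\Q$ with pairwise coprime conductors, good ordinary reduction at $p$ and surjective mod $p$ representations. For every $n$ there are admissible triples $\FF$, both unbalanced and balanced, with residual representations $E_1[p],E_2[p],E_3[p]$ and $\mu(\cL_{\FF})\geq n$. Their residual image contains $\SL_2(\F_p)^3$.
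\end{enumerate}
\end{thmA}

The interpolation formula of \cite{Hsi21} has an extra factor $(1+\ell^{-1})^2$ at the primes of a set $\Sigma_{\rm exc}$. This set is empty in all of our examples, so that factor plays no role.

The second result concerns the unbalanced case. Write $\fm_i$ for the maximal ideal of $\I_i$.

\begin{thmA}\label{B}
Let $\ff,\ft,\ft'$ be as in \S\ref{S:setting}. Let $\fg\equiv\ft\pmod{\fa_2}$ and $\fh\equiv\ft'\pmod{\fa_3}$ have tame conductors $CM_2$ and $CM_3$, with $N_1,M_2,M_3$ pairwise coprime. Then $\FF=(\ff,\fg,\fh)$ is admissible with $\Sigma^-=\emptyset$, and the following hold.
\begin{enumerate}
\item If $\eta(N_1)=+1$, then $\cL_{\FF}\in\fa_2\cR+\fa_3\cR$.
\item Let $\eta(N_1)=-1$. Suppose that $N^-$ is square-free, that $\bar\rho_f$ is ramified at its prime factors, and that $a(q,\ff)$ is a unit for every inert prime $q\mid M_2M_3$. Suppose also that $\I_2=\Lambda$, $\fa_2=\varpi\Lambda$, $\fa_3=\fm_3$, and that the prime factors of $M_2$ are inert. Then $\cL_{\FF}$ has non-zero image in
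\[\cR/(\fm_1,\varpi,\fm_3)=\F[[T_2]].\]
In particular $\mu(\cL_{\FF})=0$.
\end{enumerate}
\end{thmA}

In (2), every one-variable specialization $\cL_{\FF}(Q_1,\,\cdot\,,Q_3)$ has $\mu=0$. Hence, for fixed arithmetic $Q_1$ and $Q_3$, only finitely many of the interpolated central values vanish. Taking $\fg=\ft$ gives an analogue of Vatsal's theorem \cite{Vat03} for the anticyclotomic twists of $\ff_{Q_1}\times\fh_{Q_3}$, where $\fh$ is only required to be residually dihedral. In (1) the same specializations all have $\mu>0$ once $\fg=\ft$ and $\fa_3$ is proper.

The third result shows that Theorem~\ref{B} applies to triples in which no family has CM.

\begin{thmA}\label{C}
Let $K$ and $p$ be as in \S\ref{S:setting}. Let $E/\Q$ be an elliptic curve of conductor $N_E$ prime to $pD_K$, ordinary at $p$, with $a_p(E)^2\not\equiv1\pmod p$. Let $n\geq1$. In each case below there is an admissible unbalanced triple $\FF$ of families without CM, with $\bar\rho_{\ff}\simeq E[p]$, having the stated property.
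\begin{enumerate}
\item Suppose that $\bar\rho_E$ is surjective, and that the part of $N_E$ inert in $K$ is a product of an odd number of distinct primes, at which $\bar\rho_E$ is ramified. Then $\mu(\cL_{\FF})=0$, and there are infinitely many such $\FF$.
\item Suppose that $\bar\rho_E$ is surjective, that all primes dividing $N_E$ split in $K$, and that $a_q(E)\not\equiv\pm(q+1)\pmod p$ for $q\mid D_K$. Then $\cL_{\FF}\in p^n\cR$, although
\[H^i(\Q_q,\mathbf V^\dagger\otimes_\cR\kappa)=0\qquad(i\geq0,\ q\mid N_1N_2N_3)\]
for the residue field $\kappa$ of every prime of $\cR$ minimal over $p$.
\item Suppose that $E$ has CM and that all primes dividing $N_E$ split in $K$. Then $n\leq\mu(\cL_{\FF})<\infty$.
\end{enumerate}
\end{thmA}

For instance, (3) applies to $E=X_0(49)$, $K=\Q(\sqrt{-19})$ and $p=11$.

Local contributions to $\mu$ are familiar for anticyclotomic $L$-functions, from the work of Pollack--Weston \cite{PW11} and, for Hecke characters, of Hida and Hsieh \cite{Hid10,Hsi14}. Theorem~\ref{A} is of this nature, although no quadratic field is present. The divisibility in Theorem~\ref{C}(2) is of a different kind. There $\mathbf V^\dagger$ has root number $+1$, but modulo $p^n$ it is a sum of two self-dual families, each of root number $-1$. The comparison of congruent $L$-functions in Theorem~\ref{B} follows the method of Greenberg--Vatsal \cite{GV00}, and its input is Hsieh's factorization formula together with the results of Vatsal, Chida--Hsieh and Hung \cite{Vat03,CH18,Hun17}. Congruences between $p$-adic triple product $L$-functions were used by Delbourgo--Gilmore \cite{DG21} to compare $\lambda$-invariants. We know of no earlier theorem establishing the vanishing or the unboundedness of $\mu(\cL_{\FF})$ for families without CM.

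\begin{Remark}
These results fall short of a formula for $\mu(\cL_{\FF})$ in general. When the residual representation of $\mathbf V^\dagger$ is irreducible, one may hope that $\mu$ is a sum of local terms, but we prove no upper bound in that case. In Theorems~\ref{A} and \ref{C}(2) we also do not prove that $\cL_{\FF}\neq0$. Theorem~\ref{C}(3) shows that large finite values do occur.
\end{Remark}

\subsection{An outline of the proof}
In Theorem~\ref{A}, the product of $\fg$ and $\fh$, traced down to Iwahori level, is old at $\ell$ modulo $1-\zeta_p$. Its pairing with the $\ell$-new family $\ff$ is therefore divisible by $1-\zeta_p$, and we show that these divisibilities multiply as $\ell$ varies. For Theorem~\ref{B} we compare $\cL_{\FF}$ with the function attached to $(\ff,\ft,\ft')$, which either vanishes or factors. For Theorem~\ref{C} we use that a CM family satisfies the level raising congruence modulo $p^n$, identically in the weight, at every inert prime $q\equiv-1\pmod{p^n}$. We adapt Ramakrishna's method to these primes, so that the resulting deformation ring is $\Lambda$.

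In \S2 we prove the congruence formula. Theorem~\ref{A} is proved in \S3, the lifting theorem in \S4, and Theorems~\ref{B} and \ref{C} in \S5.

\subsection*{Notation}
We enlarge $\cO$ when needed, and assume that each $\I_i$ has residue field $\F$. Let $e$ be the ordinary projector and $e\mathbf S(M,\psi,\I)$ the module of ordinary $\I$-adic cusp forms. As in \cite{Hsi21}, $V_dG(z)=d\,G(dz)$. For a prime $q\nmid pM$ put $\delta(q)=\psi\omega^2(q)q^{-1}\langle q\rangle_\I\in\I^\times$. In weight $k$ this specializes to $q^{k-1}$ times the nebentypus at $q$. We write $\delta_i$ when $(\psi,\I)=(\psi_i,\I_i)$.

Frobenius elements are arithmetic, $\varepsilon$ is the cyclotomic character, and $\rho_{\fg}(\Frob_q)$ has trace $a(q,\fg)$ and determinant $\delta(q)$ at good primes $q$. If $q$ divides the conductor of $\fg$ once and $\psi$ is unramified at $q$, then
\begin{equation}\label{E:St}
\rho_{\fg}|_{G_{\Q_q}}\simeq\begin{pmatrix}\varepsilon\lambda&*\\0&\lambda\end{pmatrix},\qquad\lambda(\Frob_q)=a(q,\fg),\qquad q\,a(q,\fg)^2=\delta(q),
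\end{equation}
with $\lambda$ unramified.

\section{Congruences between unbalanced $p$-adic $L$-functions}

\subsection{Preliminaries}
For weights $\underline k=(k_1,k_2,k_3)$ with $k_i\geq2$, let $\mathfrak X(\underline k)$ be the set of arithmetic points of $\cR$ of weight $\underline k$, with arbitrary finite parts.

\begin{lm}\label{L:basic}
\begin{enumerate}
\item If all Fourier coefficients of $G\in e\mathbf S(M,\psi,\I)$ lie in an ideal $\fa$, then $G\in\fa\cdot e\mathbf S(M,\psi,\I)$.
\item For $x\in\cR$ we have $\mu(x)=\inf_{Q\in\mathfrak X(\underline k)}v_p(x(Q))$. If $x$ vanishes on $\mathfrak X(\underline k)$, then $x=0$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) By Hida theory, $e\mathbf S(M,\psi,\I)=e\mathbf S(M,\psi,\Lambda)\otimes\I$, and $e\mathbf S(M,\psi,\Lambda)$ is free. Its weight two specialization is the module of ordinary cusp forms with Fourier coefficients in $\cO$. A basis therefore has linearly independent Fourier expansions modulo the maximal ideal. So some maximal minor of its matrix of Fourier coefficients is a unit, which gives the claim.

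(2) Put $\cR_0=\cO[[T_1,T_2,T_3]]$. If $y\in\cR_0\smallsetminus\varpi\cR_0$, then $v_p(y)$ takes arbitrarily small values on $\mathfrak X(\underline k)$. Indeed, let the orders of the three finite parts grow at very different rates. Then the lexicographically first monomial with unit coefficient dominates.

Now suppose that $x(Q)/b$ is integral for all $Q\in\mathfrak X(\underline k)$, where we may assume $0\neq b\in\cO$. The characteristic polynomial of $x/b$ on the free $\cR_0$-module $\cR$ has coefficients in $\cR_0[1/p]$ which are integral at these points. So they lie in $\cR_0$, and $x(Q)/b$ is integral at every point $Q$. The last assertion follows because $\cR$ is reduced.
\end{proof}

\subsection{The unbalanced pairing}
We recall the construction in \cite[\S\S3.4--3.6]{Hsi21}. Let $\breve\ff$ be the twist of $\ff$ by the inverse of its tame character. Let $1^*$ be the product of the congruence number with the idempotent of $\breve\ff$. It lies in the integral Hecke algebra of level $N_1$ and kills the old forms. For $n$ prime to $p$ put
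\[\Xi(n)=\psi_{1,(p)}\omega^{-a-1}(n)\langle n\rangle_{\I_1}^{1/2}\langle n\rangle_{\I_2}^{-1/2}\langle n\rangle_{\I_3}^{-1/2}\in\cR^\times,\]
where $\psi_{1,(p)}$ is the $p$-part of $\psi_1$. Let $G|\Xi$ be the series with coefficients $\Xi(n)a(n,G)$ for $p\nmid n$ and $0$ for $p\mid n$. Put $N=\mathrm{lcm}(N_1,N_2,N_3)$. For an admissible unbalanced triple, $\cL_{\FF}$ is a unit of $\cR$ times
\begin{equation}\label{E:def}
a\bigl(1,\ 1^*\,\Tr_{N/N_1}\,e\,\mathcal U(\fg^\star\cdot\fh^\star|\Xi)\bigr).
\end{equation}
Here $\fg^\star$ and $\fh^\star$ are integral combinations of the forms $V_d\fg$ and $V_d\fh$, and $\mathcal U$ is an integral combination of operators $U_d$. The integers $d$ are specified in \cite[\S3.4]{Hsi21}.

In the rest of this section $\psi_1=1$. Then $\breve\ff=\ff$ and $\delta_1(q)=q\,\delta_2(q)\delta_3(q)\Xi(q)^2$. For $N_1\mid M$, $G\in e\mathbf S(M,\psi_2,\I_2)$ and $G'\in e\mathbf S(M,\psi_3,\I_3)$, put
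\[\langle G,G'\rangle_M=a\bigl(1,\ 1^*\,\Tr_{M/N_1}\,e(G\cdot G'|\Xi)\bigr)\in\cR.\]
This is well defined by the proof of \cite[Lemma 3.4]{Hsi21}, and it is bilinear.

\begin{lm}\label{L:trace}
For a prime $q\nmid pM$,
\begin{align*}
\langle V_qG,G'\rangle_{Mq}&=q\,\delta_2(q)^{-1}\langle T_qG,G'\rangle_M,\\
\langle G,V_qG'\rangle_{Mq}&=q\,\delta_3(q)^{-1}\langle G,T_qG'\rangle_M,\\
\langle V_qG,V_qG'\rangle_{Mq}&=q^2\,\Xi(q)\,\delta_1(q)^{-1}a(q,\ff)\langle G,G'\rangle_M.
\end{align*}
\end{lm}
\begin{proof}
By Lemma~\ref{L:basic}(2) we may specialize at a point of $\mathfrak X(4,2,2)$. There $\Xi$ becomes a Dirichlet character and all the forms are classical. If $H$ has weight $k$, nebentypus $\phi$ and level prime to $q$, the coset description of $T_q$ gives
\[\Tr_{Mq/M}\bigl(H(qz)\bigr)=(q^{k-1}\phi(q))^{-1}T_qH.\]
This trace commutes with $e$ and with multiplication by forms of level prime to $q$. The first formula follows. For the second, note that $(V_qG')|\Xi=\Xi(q)V_q(G'|\Xi)$, and that twisting multiplies $T_q$ by $\Xi(q)$ and $\delta_3(q)$ by $\Xi(q)^2$. For the third, take $H=G\cdot G'|\Xi$ and use $1^*T_q=a(q,\ff)1^*$.
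\end{proof}

\subsection{The congruence formula}
\begin{prop}\label{P:cong}
In the setting of Theorem~\ref{B}, both $\FF$ and $\FF_0=(\ff,\ft,\ft')$ are admissible with $\Sigma^-=\emptyset$. There is $u\in\cR^\times$ such that
\[\cL_{\FF}\equiv u\,\cL_{\FF_0}\prod_{q\mid M_2M_3}\mathcal E_q\pmod{\fa_2\cR+\fa_3\cR},\]
where $\mathcal E_q=a(q,\ff)-q\,\Xi(q)\,a(q,\fg)\,a(q,\fh)$.
\end{prop}
\begin{proof}
At a prime dividing $C$, the conductors of $\ft,\ft',\fg,\fh$ equal those of their characters. So these families are minimal principal series there, and $\ff$ is unramified. At any other bad prime only one member of the triple is ramified. This gives the minimality condition. It also gives $\Sigma^-=\emptyset$, since the local root number is $+1$ when one factor is a principal series \cite{Pra90}. The representation $\bar\rho_f$ is $p$-distinguished because $f$ has weight two and level prime to $p$.

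For these ramification types the recipe of \cite[\S3.4]{Hsi21} gives $\mathcal U=1$. Thus, up to units,
\[\cL_{\FF}=\langle V_{N_1M_3}\fg,\,V_{M_2}\fh\rangle_{N_1CM_2M_3},\qquad\cL_{\FF_0}=\langle V_{N_1}\ft,\,\ft'\rangle_{N_1C}.\]
By Chebotarev's theorem the traces of $\rho_{\fh}$ and $\rho_{\ft'}$ agree modulo $\fa_3$. For $q\mid M_3$, it follows from \eqref{E:St} that the Hecke polynomial of $\ft'$ at $q$ is congruent to $(X-a(q,\fh))(X-q\,a(q,\fh))$. The same holds for $\fg$. Comparing Euler products, we get congruences of Fourier expansions
\[\fg\equiv\prod_{q\mid M_2}(1-a(q,\fg)V_q)\,\ft\pmod{\fa_2},\qquad\fh\equiv\prod_{q\mid M_3}(1-a(q,\fh)V_q)\,\ft'\pmod{\fa_3}.\]
By Lemma~\ref{L:basic}(1) we may substitute the right hand sides in the pairing.

We now remove the primes $q$ one at a time. Let $q\mid M_3$ and $\alpha=a(q,\fh)$, a unit. The pairing has the form $\langle V_qG,(1-\alpha V_q)G'\rangle_{Mq}$ with $q\nmid M$ and $T_qG=a(q,\ft)G$. By Lemma~\ref{L:trace} and $\delta_3(q)=q\alpha^2$, it equals $\langle G,G'\rangle_M$ times
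\[\frac{q\,a(q,\ft)}{\delta_2(q)}-\frac{\alpha q^2\,\Xi(q)\,a(q,\ff)}{\delta_1(q)}=-\frac{a(q,\ff)-q\,\Xi(q)\,a(q,\ft)\,\alpha}{\delta_2(q)\,\Xi(q)\,\alpha}.\]
This is congruent to a unit times $\mathcal E_q$. The primes dividing $M_2$ are treated symmetrically.
\end{proof}

\section{The contribution of supercuspidal primes}

\subsection{A congruence for $\GL_2(\F_\ell)$}
Let $\ell\equiv-1\pmod p$, and let $\cO'$ be the ring of integers of a large finite extension of $\Q_p$. Let $B^-\subset\GL_2(\F_\ell)$ be the group of lower triangular matrices and $U^-$ its unipotent radical. The order of $B^-$ is prime to $p$.

Fix a non-trivial additive character $\phi$ of $\F_\ell$. The Kirillov model realizes every $\sigma_\nu$ on the same free $\cO'$-module $\cK_\ell$, with basis $e_b$ for $b\in\F_\ell^\times$ \cite{PS83}. The upper unipotent matrix with entry $x$ acts on $e_b$ by $\phi(bx)$. The diagonal matrices permute the $e_b$, and their fixed line is spanned by $v=\sum e_b$. Each matrix entry of $\sigma_\nu(k)$ is a linear combination of values of $\nu$, with coefficients in $\Z[1/\ell,\zeta_\ell]$ that do not depend on $\nu$.

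\begin{lm}\label{L:finite}
Suppose that $\nu/\nu'$ has order $p$. In the representation $\sigma_\nu\otimes\sigma_{\nu'}$ on $\cK_\ell\otimes\cK_\ell$, put
\[y_\ell=\sum_{k\in U^-}k(v\otimes v).\]
Then $(k-1)y_\ell\in(1-\zeta_p)\,\cK_\ell\otimes\cK_\ell$ for all $k\in\GL_2(\F_\ell)$.
\end{lm}
\begin{proof}
The matrices $\sigma_\nu(k)$ and $\sigma_{\nu'}(k)$ are congruent modulo $1-\zeta_p$. So it is enough to show that the corresponding vector of $\sigma_\nu\otimes\sigma_\nu$ is invariant. That vector is fixed by $B^-$. Now $\sigma_\nu$ is self-dual and remains irreducible on $B^-$. Hence the $B^-$-invariants of $\sigma_\nu\otimes\sigma_\nu$ form a line, which is also the line of $\GL_2(\F_\ell)$-invariants.
\end{proof}

Let $\FF$ and $S$ be as in Theorem~\ref{A}(1), and put $L=\prod_{\ell\in S}\ell$ and $\beta=(1-\zeta_p)^{\#S}$. At $\ell\in S$ all three families are discrete series, with conductor exponents $1,2,2$. So the integers $d$ of \cite[\S3.4]{Hsi21} are prime to $L$, and the test vectors at $\ell$ are the new vectors. By Lemma~\ref{L:basic}(2) it suffices to prove that $\beta$ divides $\cL_{\FF}(Q)$ for all $Q$ in one set $\mathfrak X(\underline k)$.

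\subsection{The unbalanced case}
Let $Q\in\mathfrak X(4,2,2)$, and write $N=N'L^2$. Let $G$ and $G'$ be the specializations of $\fg^\star$ and $\fh^\star|\Xi$. They are classical cusp forms with coefficients in $\cO'$.

Let $\cV$ be the module of $p$-adic cusp forms over $\cO'$, in the sense of Katz, of tame level $\Gamma(L)\cap\Gamma_0(N')$ and with the weight and character of $GG'$. The group $\prod_{\ell\in S}\SL_2(\F_\ell)$ acts on $\cV$. We use two standard facts \cite{Kat75,Hid12}. First, a classical cusp form of this tame level, weight and character, with any power of $p$ in the level, belongs to $\cV$ if its expansion at $\infty$ is integral. Second, ordinary $p$-adic cusp forms of weight at least two are classical.

Define $\Phi\colon\cV\to\cO'$ as follows. Average over the lower triangular subgroups of the groups $\SL_2(\F_\ell)$ and substitute $Lz$ for $z$, which gives a form of tame level $\Gamma_0(N'L)$. Then apply $1^*\,\Tr_{N'L/N_1}\,e\,\mathcal U$ and take the first Fourier coefficient. If $H\in\cV$ is fixed by $\SL_2(\F_\ell)$ for some $\ell\in S$, the form to which $1^*$ is applied is old at $\ell$. Thus $\Phi(H)=0$.

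The form $G(z/L)$ is fixed by the diagonal torus at each $\ell\in S$, so it corresponds to $\bigotimes v$ in $\bigotimes\sigma_{\nu_\ell}$. The basis vectors $\bigotimes e_b$ correspond to its eigencomponents under $z\mapsto z+1$, namely the forms
\[\sum_{m\equiv b\ (L)}a(m,G)\,e^{2\pi imz/L},\qquad b\in(\Z/L\Z)^\times.\]
These are integral. The same holds for $G'$, with the same additive characters. Multiplication of forms therefore gives an equivariant map $\bigotimes_{\ell\in S}(\cK_\ell\otimes\cK_\ell)\to\cV$. Let $Y$ be the image of $\bigotimes y_\ell$. In the variable $z/L$, the trace from level $N'L^2$ to level $N'L$ is the sum over the groups $U^-$. Hence \eqref{E:def} specializes to $\Phi(Y)$. By Lemma~\ref{L:finite},
\begin{equation}\label{E:Y}
\prod_{\ell\in S}(1-k_\ell)\,Y\in\beta\,\cV\qquad\text{for all }k_\ell\in\SL_2(\F_\ell).
\end{equation}

The stabilizers in $\SL_2(\F_\ell)$ of the points of $X(\ell)$ in characteristic $p$ have order dividing $12\ell$. So a Sylow $p$-subgroup acts freely on the ordinary locus, which is affine. Some function on the ordinary locus therefore has trace $1$ under this subgroup. Dividing it by the index, we obtain an integral $p$-adic modular function $t_\ell$ of weight zero and level $\Gamma(\ell)$ with $\sum_{k\in\SL_2(\F_\ell)}kt_\ell=1$. For $H\in\cV$ put
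\[D_\ell H=H-\sum_kk(t_\ell H)=\sum_k(kt_\ell)\cdot(1-k)H.\]
The first expression shows that $\Phi\circ D_\ell=\Phi$. Since $t_\ell$ is fixed by the groups at the other primes, the second expression and \eqref{E:Y} show that $(\prod_\ell D_\ell)Y\in\beta\cV$. Hence $\Phi(Y)\in\beta\cO'$.

\subsection{The balanced case}
Let $Q\in\mathfrak X(2,2,2)$, and let $D$ be the definite quaternion algebra ramified at $\Sigma^-$. By \cite[Proposition 4.9]{Hsi21}, $\cL_{\FF}(Q)$ is a $p$-adic unit times
\[J=\vol(W)^{-1}\int_{D^\times\widehat\Q^\times\backslash\widehat D^\times}\varphi_1\varphi_2\varphi_3\,dx.\]
Here the $\varphi_i$ are $\cO'$-valued automorphic forms which are new vectors at the primes of $S$. The open compact group $W$ fixes the integrand. Away from $p$ it is the unit group of an Eichler order, and at $p$ it is a conjugate of the principal congruence subgroup of level $p^r$ for large $r$. (The factor $p^{3r}(1-p^{-2})$ in that proposition is the order of $\mathrm{PGL}_2(\Z/p^r\Z)$.)

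Translate by $\mathrm{diag}(\ell,1)$ at each $\ell\in S$. Then $W_\ell$ becomes the inverse image of the diagonal torus of $\GL_2(\F_\ell)$. The form $\varphi_1$ is fixed by $B^-$, and its translates under $\GL_2(\F_\ell)$ sum to zero. The forms $\varphi_2$ and $\varphi_3$ correspond to $\bigotimes v$. Their eigencomponents under the upper unipotent groups are $\cO'$-valued, because $p\nmid L$.

As before, we obtain an $\cO'$-valued function $Y$ corresponding to $\bigotimes y_\ell$, such that $\prod(1-k_\ell)Y$ is divisible by $\beta$ for all $k_\ell\in\GL_2(\F_\ell)$. Moreover $\int\varphi_1Y=L\int\varphi_1\varphi_2\varphi_3$. Let $W'=W\cdot\prod_{\ell\in S}\GL_2(\Z_\ell)$. The index $[W':W]$ and the order of $\mathcal G=\prod_{\ell\in S}\GL_2(\F_\ell)$ differ by a $p$-adic unit. So $J$ is a unit times
\[\sum_{x\in D^\times\widehat\Q^\times\backslash\widehat D^\times/W'}w_x^{-1}\sum_{k\in\mathcal G}\varphi_1(xk)\,Y(xk),\]
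where the orders $w_x$ of the stabilizers are prime to $p$. The inner sum is unchanged if we add to $Y(xk)$ a function independent of one of the $k_\ell$. We may therefore replace $Y(xk)$ by $\bigl(\prod_\ell(k_\ell-1)Y\bigr)(x)$. Hence $\beta$ divides $J$. This proves Theorem~\ref{A}(1).

\subsection{Proof of Theorem~\ref{A}(2)}
By level lowering \cite{Rib90}, each $E_i[p]$ is ramified at some prime dividing the conductor of $E_i$. Inertia at that prime acts unipotently on $E_i[p]$ and trivially on the other two modules. So the image of $G_\Q$ contains $\SL_2(\F_p)^3$.

Let $S$ be a set of $n(p-1)$ good primes whose Frobenius acts as complex conjugation on all the $E_i[p]$. Then $\ell\equiv-1\pmod p$ for $\ell\in S$. Let $\nu_\ell$ be a character of $\F_{\ell^2}^\times/\F_\ell^\times$ of order $p$. The restriction of $E_i[p]$ to $G_{\Q_\ell}$ is $1\oplus\omega$, and is induced from the unramified quadratic extension. So it has a Steinberg lift, and lifts of types $\nu_\ell$ and $\nu_\ell^2$.

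By the theorem of Diamond and Taylor \cite{DT94}, a modular representation such as $E_i[p]$ arises from a newform of weight two and level prime to $p$ with any prescribed inertial types away from $p$ that are admitted by local lifts. Keep the types of $E_i$ outside $S$. At $\ell\in S$ prescribe Steinberg, $\nu_\ell$ and $\nu_\ell^2$ for $i=1,2,3$ respectively. The three newforms have trivial character and are ordinary. Let $\FF$ be the triple of Hida families through them. The greatest common divisor of the conductors is $L$, and the minimality condition holds. Since $p\geq5$, we have $\nu_\ell^2\neq\nu_\ell^{\pm1}$, so the root number at $\ell$ is $+1$ \cite[Proposition 8.5]{Pra90}. Thus $\FF$ is admissible with $\Sigma^-=\emptyset$, and part (1) gives $\mu(\cL_{\FF})\geq n$.

For a balanced triple, choose in addition a good prime $q\not\equiv\pm1\pmod p$ whose Frobenius has eigenvalues $q$ and $1$ on every $E_i[p]$. Prescribe the Steinberg type at $q$ for all three forms. Their $q$-th coefficients are then $1$, so $\Sigma^-=\{q\}$ by \cite[Proposition 8.6]{Pra90}, and part (1) applies again.\qed

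\section{Lifting CM families modulo $p^n$}
In this section $K$ is any imaginary quadratic field in which $p$ splits, with $p\nmid h_K$. Let $\ft$ be any primitive family with coefficients in $\Lambda$ and tame conductor $C$ such that $\rho_{\ft}=\Ind_K^\Q\Psi$ for a character $\Psi\colon G_K\to\Lambda^\times$. Write $\bar\rho$ for the residual representation, and let $\F$ contain the eigenvalues of the elements of its image. We assume the following.
\begin{itemize}
\item[(a)] For $q\neq p$, the image of inertia at $q$ under $\rho_{\ft}$ has order prime to $p$.
\item[(b)] $(\bar\Psi^{1-c})^2\neq1$.
\item[(c)] $\bar\rho|_{G_{\Q_p}}=\chi_1\oplus\chi_2$ with $\chi_1/\chi_2\neq1,\omega$, where $\chi_2$ is the unramified character with $\chi_2(\Frob_p)\equiv a(p,\ft)$.
\end{itemize}
Fix $n\geq1$, and let $F_0$ be the compositum of $\Q(\mu_{p^n})$ and the field cut out by $\bar\rho$. Call a prime $q\nmid C$ \emph{suitable} if it is inert in $K$ and $q\equiv-1\pmod{p^n}$.

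\begin{thm}\label{T:lift}
Let $F\supset F_0$ be a finite Galois extension of $\Q$ such that $\Gal(F/F_0)$ has no quotient of order $p$. Let $\sigma\in G_\Q$ act as complex conjugation on $K(\mu_{p^n})$. Let $P_0$ be a non-empty finite set of suitable primes. Then there are a finite set $P\supset P_0$ of suitable primes and a primitive family $\fg$ without CM, with coefficients in $\Lambda$ and tame conductor $C\prod_{q\in P}q$, such that
\[\fg\equiv\ft\pmod{p^n}.\]
The primes of $P\smallsetminus P_0$ can be taken outside any given finite set, with Frobenius conjugate to $\sigma$ in $\Gal(F/\Q)$.
\end{thm}

The proof follows Ramakrishna \cite{Ram02}, in the form given by Taylor \cite{Tay03} and Khare--Ramakrishna \cite{KR03}. The point to check is that suitable primes are enough to kill the Selmer group.

\subsection{The deformation problem}
Let $P$ be a finite set of suitable primes. For $q\in P$, choose one of the two unramified characters $\lambda_q\colon G_{\Q_q}\to\Lambda^\times$ with $\varepsilon\lambda_q^2=\det\rho_{\ft}$. Consider deformations $\rho$ of $\bar\rho$ to Artinian local $\Lambda$-algebras, with determinant $\det\rho_{\ft}$ and unramified outside $pC$ and $P$, subject to the following conditions.
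\begin{itemize}
\item For $q\mid C$, reduction is injective on the image of inertia.
\item At $p$, there is a free unramified quotient of rank one lifting $\chi_2$.
\item For $q\in P$, the restriction of $\rho$ to $G_{\Q_q}$ is an extension of $\lambda_q$ by $\varepsilon\lambda_q$.
\end{itemize}
Put $A=\mathrm{ad}^0\bar\rho=\F(\eta)\oplus A'$, where $\eta$ is the character of $K$ and $A'=\Ind_K^\Q\bar\Psi^{1-c}$. By (b), $A'$ is irreducible. We identify $A$ with its dual by the trace form.

These are standard smooth local conditions \cite[\S1]{Tay03}. Their tangent spaces $\mathcal T_v\subset H^1(\Q_v,A)$ are as follows. For $q\mid C$ we get the unramified classes. At $p$ and at $q\in P$, let $\mathfrak n\subset A$ be the line of nilpotent elements preserving the given flag. Then
\[\mathcal T_p=H^1_{\rm ur}(\Q_p,\F(\eta))\oplus H^1(\Q_p,\mathfrak n),\qquad\mathcal T_q=H^1(\Q_q,\mathfrak n).\]
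At $p$, smoothness follows from $H^2(\Q_p,\mathfrak n)=0$, which holds by (c). At $q\in P$ it follows from Kummer theory, and $\mathcal T_q$ is a line whose non-zero classes are ramified. The difference $\dim\mathcal T_v-\dim H^0(\Q_v,A)$ is $1$ at $p$, is $-1$ at $\infty$, and is $0$ elsewhere. Neither $A$ nor $A(1)$ has non-zero global invariants. By the Greenberg--Wiles formula, the Selmer group $\Sel_P\subset H^1(\Q,A)$ and the dual Selmer group $\Sel_P^\perp\subset H^1(\Q,A(1))$ therefore have the same dimension.

\begin{lm}\label{L:kill}
If $\Sel_P\neq0$, there are infinitely many primes $q$ with Frobenius conjugate to $\sigma$ in $\Gal(F/\Q)$ such that $\dim\Sel_{P\cup\{q\}}=\dim\Sel_P-1$ for one choice of $\lambda_q$.
\end{lm}
\begin{proof}
We first show that $\Sel_P\cap H^1(\Q,\F(\eta))=0$. At a prime $q\in P$, the lines $\F(\eta)$ and $\mathfrak n$ are distinct, and $A$ is a semisimple $G_{\Q_q}$-module. So a class in the intersection is trivial at $q$. It is unramified at all other primes by the description of the $\mathcal T_v$. Its restriction to $G_K$ is then an unramified homomorphism, which vanishes because $p\nmid h_K$.

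Next, restriction to $G_F$ is injective on $H^1(\Q,A)$ and on $H^1(\Q,A(1))$. Indeed, $\Gal(F/F_0)$ has no non-zero homomorphism to these modules. Also $\Gal(F_0/\Q)$ is the product of a $p$-group acting trivially and a group of order prime to $p$ without non-zero invariants.

Take cocycles $x$ and $y$ representing non-zero classes of $\Sel_P$ and $\Sel^\perp_P$. The $\F$-spans of $x(G_F)$ and $y(G_F)$ are non-zero $G_\Q$-submodules. By the first step, the span of $x(G_F)$ contains $A'$.

The matrix $\bar\rho(\sigma)$ has trace zero. Choose one of its eigenlines, and let $\mathfrak n\subset\mathfrak b=\mathfrak n^\perp\subset A$ be the corresponding nilpotent and Borel subalgebras. The quotient $A/(\sigma-1)A$ is a line, and $A'$ surjects onto it since $\eta(\sigma)=-1$. The chosen eigenline is not one of the two $G_K$-stable lines, because $\sigma$ exchanges them. So $\F(\eta)\not\subset\mathfrak b$. Also $A'\neq\mathfrak b$, because $A'^\perp=\F(\eta)\neq\mathfrak n$. It follows that the homomorphisms
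\[x\colon G_F\to A/(\sigma-1)A,\qquad y\colon G_F\to(A/\mathfrak b)(1)\]
are both non-zero. For $\tau\in G_F$ we have $x(\tau\sigma)=x(\tau)+x(\sigma)$, and likewise for $y$. Two cosets of subgroups of index at least $p$ cannot cover $G_F$. Hence for some $\tau$ the images of $x(\tau\sigma)$ and $y(\tau\sigma)$ in these quotients are both non-zero. Chebotarev's theorem gives infinitely many $q$ with Frobenius $\tau\sigma$ in the extension of $F$ cut out by $x$ and $y$. Such primes are suitable. With $\lambda_q$ corresponding to the chosen eigenline, we have $x_q\neq0$ and $y_q\notin\mathcal T_q^\perp$.

Now relax the condition at $q$ from $H^1_{\rm ur}$ to $H^1_{\rm ur}\oplus\mathcal T_q$. This raises the local dimension by one. It lowers the dimension of the dual Selmer group by one, since $y_q\notin\mathcal T_q^\perp$. By the Greenberg--Wiles formula the Selmer group does not change. Therefore $\Sel_{P\cup\{q\}}$ is the kernel of the map from $\Sel_P$ to the line $H^1_{\rm ur}(\Q_q,A)$. This map is non-zero on $x$.
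\end{proof}

\subsection{Proof of Theorem~\ref{T:lift}}
Apply Lemma~\ref{L:kill} repeatedly, starting from $P_0$, until $\Sel_P=\Sel_P^\perp=0$. The local conditions are smooth, so by Poitou--Tate duality there is then exactly one deformation of our type over each Artinian local $\Lambda$-algebra. In the limit we get $\rho\colon G_\Q\to\GL_2(\Lambda)$.

For $q\in P$, the matrix $\rho_{\ft}(\Frob_q)$ has trace $0$ and determinant $q\lambda^2$, where $\lambda=\lambda_q(\Frob_q)$. As $q\equiv-1\pmod{p^n}$, it is conjugate to $\mathrm{diag}(q\lambda,\lambda)$ over $\Lambda/p^n$. Thus $\rho_{\ft}$ modulo $p^n$ is a deformation of our type. By uniqueness, $\rho\simeq\rho_{\ft}$ over $\Lambda/p^n$.

By (b), $\bar\rho$ is induced from no quadratic field other than $K$. So it is absolutely irreducible on the quadratic subfield of $\Q(\mu_p)$. It is $p$-distinguished and has the ordinary modular lifts given by $\ft$. By the ordinary modularity lifting theorem \cite{Wil95,Dia96}, every arithmetic specialization of $\rho$ comes from an ordinary newform. At $q\in P$ the Frobenius eigenvalues have ratio $q$, so this newform is special of conductor $q$ there. At the primes dividing $C$ it has the conductor of $\ft$.

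Define $\fg$ by its Euler product, as follows. For $q\in P$ put $a(q,\fg)=\lambda_q(\Frob_q)$. At $p$ use the unramified quotient of $\rho$. At the other primes use the inertia coinvariants, which commute with base change because inertia acts through a group of order prime to $p$. The arithmetic specializations of $\fg$ are the $p$-stabilizations of the newforms above. So $\fg$ is a primitive family and $\fg\equiv\ft\pmod{p^n}$. It has no CM, since it is special at the primes of $P$.\qed

\section{The $\mu$-invariants near CM families}

\subsection{Proof of Theorem~\ref{B}}
We return to the notation of \S\ref{S:setting}, and put $\FF_0=(\ff,\ft,\ft')$.

Suppose that $\eta(N_1)=+1$. Let $Q$ have weights $(k,2,2)$ with $k>2$ and $k\equiv2\pmod{2(p-1)}$, and let $Q_1$ have trivial finite part. The tensor product of the two induced representations is a sum of two induced representations. So $L(\mathbf V_Q^\dagger,s)$ is a product of two entire Rankin--Selberg $L$-functions of $\ff_{Q_1}$ over $K$, with anticyclotomic twists. Since $k_2=k_3$, one of the twists is a ring class character of finite order, and its conductor is prime to $N_1$. That factor has root number $-\eta(N_1)=-1$, so $\cL_{\FF_0}(Q)=0$. These points are Zariski dense, and hence $\cL_{\FF_0}=0$. Part (1) now follows from Proposition~\ref{P:cong}.

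For part (2) we use two known results. Assume that $N^-$ is a product of an odd number of distinct primes, and that $\bar\rho_f$ is ramified at those which are $1$ modulo $p$. Let $\Theta_{f/K}$ and $\Theta_{f/K,\chi}\in\cO[[W]]$ be the anticyclotomic theta elements of \cite[\S8.2]{Hsi21}. First, \cite[Proposition 8.1]{Hsi21} states that at the point $Q_f$ corresponding to $f$,
\begin{equation}\label{E:fac}
\cL_{\FF_0}(Q_f,T_2,T_3)=(\text{unit})\cdot t\cdot\Theta_{f/K}(W_2)\,\Theta_{f/K,\chi}(W_3),
\end{equation}
where
\[1+W_2=(1+p)^{-1}(1+T_2)^{1/2}(1+T_3)^{1/2},\qquad1+W_3=(1+T_2)^{1/2}(1+T_3)^{-1/2}.\]
The constant $t\in\cO\smallsetminus\{0\}$ is the ratio of the congruence number of $f$ to its $N^-$-new congruence number. It is a unit if $\bar\rho_f$ is ramified at all primes dividing $N^-$. Second,
\begin{equation}\label{E:Vatsal}
\Theta_{f/K}\not\equiv0\pmod\varpi,\qquad\Theta_{f/K,\chi}\not\equiv0\pmod\varpi.
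\end{equation}
This is due to Vatsal \cite{Vat03} and Chida--Hsieh \cite{CH18} for the trivial character, and to Hung \cite{Hun17} for a character whose conductor is a product of split primes.

Now reduce Proposition~\ref{P:cong} modulo $(\fm_1,\varpi,\fm_3)$. Both $W_2$ and $W_3$ become the uniformizer $(1+T_2)^{1/2}-1$ of $\F[[T_2]]$. So $\cL_{\FF_0}$ has non-zero image by \eqref{E:fac} and \eqref{E:Vatsal}. It remains to show that each $\mathcal E_q$ has non-zero image.

If $q$ is inert, then $a(q,\ft)=a(q,\ft')=0$. So one of $a(q,\fg)$ and $a(q,\fh)$ maps to zero, and $\mathcal E_q$ has the same image as the unit $a(q,\ff)$.

If $q=\mathfrak q\bar{\mathfrak q}$ splits, then $q\mid M_3$. Write $[z]$ for the image of $z\in1+p\Z_p$ in $\Lambda/\varpi$. Then $a(q,\ft)\equiv b_1[z_1]+b_2[z_2]$ with $b_i\in\F^\times$ and $z_1z_2=\langle q\rangle$. If $\pi$ generates $\mathfrak q^{h_K}$, then $(z_1/z_2)^{h_K}=\langle\pi/\bar\pi\rangle^{\pm1}\neq1$. Put $z=(z_1/z_2)^{1/2}$. The image of $\mathcal E_q$ is $b-b'[z]-b''[z^{-1}]$ with $b\in\F$ and $b',b''\in\F^\times$. It is non-zero, because distinct group elements are linearly independent. This proves part (2).\qed

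\subsection{Proof of Theorem~\ref{C}}
We first choose $\xi$. Let $r\nmid6ph_K$ be a prime, and let $\pi$ generate $\mathfrak p^{h_K}$. Considering valuations above $\mathfrak p$, we see that $\pi/\bar\pi$ is not an $r$-th power in $K(\mu_r)$. So there is a prime $\ell_0\nmid pN_E$, split completely in $K(\mu_r)$, and a prime $\mathfrak l\mid\ell_0$ of $K$ modulo which $\pi/\bar\pi$ is not an $r$-th power. Let $\xi$ be a ray class character of order $r$ and conductor $\mathfrak l$. Then $\chi$ has order $r$ and $\chi(\mathfrak p)\neq1$. Hence $\ft$ and $\ft'$ satisfy conditions (a)--(c) of \S4.

\subsubsection*{Parts (1) and (2)}
Let $\ff$ be the family through $E$. It has no CM, because $\bar\rho_E$ is surjective. Take $F=F_0(E[p])$. As $F_0/\Q$ is solvable, $\Gal(F/F_0)=\SL_2(\F_p)$, which is perfect. Choose $\sigma$ equal to complex conjugation on $F_0$ and of non-zero trace on $E[p]$. Apply Theorem~\ref{T:lift} to $\ft$ and then to $\ft'$. Each time, start from one prime with Frobenius $\sigma$, and avoid the divisors of $N_E$ and all primes already used. We get families without CM such that
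\[\fg\equiv\ft\pmod{p^n},\qquad\fh\equiv\ft'\pmod{p^n},\]
and such that $a(q,\ff)$ is a unit for all $q\mid M_2M_3$. There are infinitely many choices of starting primes. Theorem~\ref{B} now gives part (1) and the divisibility in part (2).

For the local cohomology in part (2), self-duality and the local Euler characteristic formula reduce us to $H^0$. So it is enough to show that $1$ is not an eigenvalue of a Frobenius element at $q$. Over $\kappa$ we have
\[\mathbf V^\dagger\simeq V_{\ff}^\dagger\otimes(\Ind_K^\Q\varphi\oplus\Ind_K^\Q\varphi'),\]
where $V_{\ff}^\dagger$ is a deformation of $E[p]$ over $\I_1$, and $\varphi,\varphi'$ are anticyclotomic characters with values in $\F[[T_2,T_3]]^\times$.

If $q\mid N_E\ell_0$, then $q$ splits in $K$. As in the proof of Theorem~\ref{B}, the values of $\varphi$ and $\varphi'$ at Frobenius are non-constant power series. They are therefore transcendental over the image of $\I_1$, and the eigenvalue $1$ does not occur.

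If $q\mid D_KM_2M_3$, the eigenvalues of Frobenius on the two induced representations are $\pm1$. On the other hand $a_q(E)\not\equiv\pm(q+1)\pmod p$, by hypothesis for $q\mid D_K$ and by the choice of $\sigma$ otherwise. So $\pm1$ are not eigenvalues on $V_{\ff}^\dagger$. This proves part (2).

\subsubsection*{Part (3)}
Let $K_1$ be the CM field of $E$ and $\ft_1$ the CM family through $E$. The field $K_1$ has class number one and $p$ splits in it. The family $\ft_1$ satisfies (a)--(c), since $p\geq5$ and $a_p(E)^2\not\equiv1$. The field $K$ is ramified at a prime not dividing $pN_E$, so it is not contained in $K_1(E[p],\mu_{p^\infty})$.

Apply Theorem~\ref{T:lift} to $\ft_1$, with $F=F_0K$, with $\sigma$ trivial on $K$, and with $P_0$ consisting of one prime $q_0$ inert in $K$. We get a family $\ff\equiv\ft_1\pmod{p^n}$ without CM and with coefficients in $\Lambda$. We may take its conductor prime to $D_K\ell_0$. It satisfies the conditions of \S\ref{S:setting}, with $N^-=q_0\not\equiv1\pmod p$. By \eqref{E:fac} and \eqref{E:Vatsal}, $\mu_0=\mu(\cL_{\FF_0})$ is finite.

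The field $KK_1(\mu_{p^\infty})$ is abelian over $\Q$. Since $\ff$ has no CM, $\rho_{\ff}$ remains absolutely irreducible over this field \cite{Rib77}. So there is $\sigma_1\in G_\Q$, equal to complex conjugation on this field, with $\mathrm{tr}\,\rho_{\ff}(\sigma_1)\neq0$. Put $m=\mu(\mathrm{tr}\,\rho_{\ff}(\sigma_1))$, and fix an integer $n'>m+\mu_0$. The condition $\mu(\mathrm{tr}\,\rho_{\ff}(\,\cdot\,))\leq m$ is open. By Chebotarev's theorem there is a good prime $q_1\equiv-1\pmod{p^{n'}}$, inert in $K$ and in $K_1$, with $\mu(a(q_1,\ff))\leq m$. Since $a(q_1,\ft_1)=0$, we have
\[n\leq\mu(a(q_1,\ff))\leq m.\]

Next choose $\sigma_2\in G_\Q$, equal to complex conjugation on $K(\mu_{p^\infty})$ and of non-zero trace on $E[p]$. To construct it, take inertia elements at the two primes of $K_1$ above $p$, with cyclotomic characters $2$ and $-1/2$. Multiply them by an inertia element at a prime dividing $D_K$ that acts non-trivially on $K$. The trace of the product on $E[p]$ is $3/2$.

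Apply Theorem~\ref{T:lift} to $\ft$ and to $\ft'$, with exponent $n'$, $F=F_0(E[p])$ and $\sigma=\sigma_2$. For $\ft$ start from a prime with Frobenius $\sigma_2$, and for $\ft'$ start from $q_1$. Use disjoint sets of primes not dividing $N_1$. Let $\fg$ and $\fh$ be the resulting families. Then $\mathcal E_q$ is a unit for $q\neq q_1$, and $\mathcal E_{q_1}\equiv a(q_1,\ff)\pmod{p^{n'}}$. By Proposition~\ref{P:cong},
\[\cL_{\FF}\equiv(\text{unit})\cdot a(q_1,\ff)\,\cL_{\FF_0}\pmod{p^{n'}}\]
in $\cR=\cO[[T_1,T_2,T_3]]$. The right hand side has $\mu$-invariant $\mu(a(q_1,\ff))+\mu_0<n'$. Hence
\[\mu(\cL_{\FF})=\mu(a(q_1,\ff))+\mu_0,\]
which is finite and at least $n$.\qed

\begin{thebibliography}{EPW06}
\bibitem[CH18]{CH18} M. Chida and M.-L. Hsieh, \emph{Special values of anticyclotomic $L$-functions for modular forms}, J. Reine Angew. Math. \textbf{741} (2018).
\bibitem[DG21]{DG21} D. Delbourgo and H. Gilmore, \emph{Controlling $\lambda$-invariants for the double and triple product $p$-adic $L$-functions}, J. Th\'eor. Nombres Bordeaux \textbf{33} (2021).
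\bibitem[Dia96]{Dia96} F. Diamond, \emph{On deformation rings and Hecke rings}, Ann. of Math. \textbf{144} (1996).
\bibitem[DT94]{DT94} F. Diamond and R. Taylor, \emph{Lifting modular mod $l$ representations}, Duke Math. J. \textbf{74} (1994).
\bibitem[EPW06]{EPW06} M. Emerton, R. Pollack and T. Weston, \emph{Variation of Iwasawa invariants in Hida families}, Invent. Math. \textbf{163} (2006).
\bibitem[Gre99]{Gre99} R. Greenberg, \emph{Iwasawa theory for elliptic curves}, Lecture Notes in Math. \textbf{1716}, Springer, 1999.
\bibitem[GV00]{GV00} R. Greenberg and V. Vatsal, \emph{On the Iwasawa invariants of elliptic curves}, Invent. Math. \textbf{142} (2000).
\bibitem[Hid10]{Hid10} H. Hida, \emph{The Iwasawa $\mu$-invariant of $p$-adic Hecke $L$-functions}, Ann. of Math. \textbf{172} (2010).
\bibitem[Hid12]{Hid12} H. Hida, \emph{Geometric modular forms and elliptic curves}, 2nd ed., World Scientific, 2012.
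\bibitem[Hsi14]{Hsi14} M.-L. Hsieh, \emph{On the $\mu$-invariant of anticyclotomic $p$-adic $L$-functions for CM fields}, J. Reine Angew. Math. \textbf{688} (2014).
\bibitem[Hsi21]{Hsi21} M.-L. Hsieh, \emph{Hida families and $p$-adic triple product $L$-functions}, Amer. J. Math. \textbf{143} (2021).
\bibitem[Hun17]{Hun17} P.-C. Hung, \emph{On the non-vanishing mod $\ell$ of central $L$-values with anticyclotomic twists for Hilbert modular forms}, J. Number Theory \textbf{173} (2017).
\bibitem[Kat75]{Kat75} N. Katz, \emph{Higher congruences between modular forms}, Ann. of Math. \textbf{101} (1975).
\bibitem[KR03]{KR03} C. Khare and R. Ramakrishna, \emph{Finiteness of Selmer groups and deformation rings}, Invent. Math. \textbf{154} (2003).
\bibitem[PS83]{PS83} I. Piatetski-Shapiro, \emph{Complex representations of $\GL(2,K)$ for finite fields $K$}, Contemp. Math. \textbf{16}, Amer. Math. Soc., 1983.
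\bibitem[PW11]{PW11} R. Pollack and T. Weston, \emph{On anticyclotomic $\mu$-invariants of modular forms}, Compos. Math. \textbf{147} (2011).
\bibitem[Pra90]{Pra90} D. Prasad, \emph{Trilinear forms for representations of $\GL(2)$ and local $\epsilon$-factors}, Compositio Math. \textbf{75} (1990).
\bibitem[Ram02]{Ram02} R. Ramakrishna, \emph{Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur}, Ann. of Math. \textbf{156} (2002).
\bibitem[Rib77]{Rib77} K. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. \textbf{601}, Springer, 1977.
\bibitem[Rib90]{Rib90} K. Ribet, \emph{On modular representations of $\Gal(\overline\Q/\Q)$ arising from modular forms}, Invent. Math. \textbf{100} (1990).
\bibitem[Tay03]{Tay03} R. Taylor, \emph{On icosahedral Artin representations, II}, Amer. J. Math. \textbf{125} (2003).
\bibitem[Vat03]{Vat03} V. Vatsal, \emph{Special values of anticyclotomic $L$-functions}, Duke Math. J. \textbf{116} (2003).
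\bibitem[Wil95]{Wil95} A. Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. \textbf{141} (1995).
\end{thebibliography}
\end{document}
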